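\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ii}{{\bf i}}
\newcommand{\tpi}{2\pi\ii}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\X}{{\sf X}_{\Gamma}}
\newcommand{\Y}{{\sf Y}_{\Gamma}}
\newcommand{\cp}{{\sf p}}
\newcommand{\BG}{B(\ZZ)\backslash\Gamma}
\newcommand{\TS}[1]{T_{\Gamma}^{(#1)}}
\newcommand{\fc}{{\rm c}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{\textsc{Rademacher sums, Fuchsian groups and capacity}}
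\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan and Frenkel proved that the normalized Rademacher sum of a group commensurable with the modular group converges, and that it is invariant exactly when the group has genus zero. We remove the commensurability hypothesis, and put no finiteness condition in its place. For every Fuchsian group with a cusp the normalized Rademacher sums of weight zero converge, along any exhaustion of the plane by symmetric convex sets. The first of them is invariant if and only if the quotient surface is a sphere or a disc with a closed set of capacity zero removed, and it is then a hauptmodul. The same groups are singled out as the cases of equality in an inequality between two series of Kloosterman sums. The normalization cannot be omitted: there are groups whose normalized sum is a hauptmodul, but for which Rademacher's original limit diverges everywhere.
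\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rademacher sums}

The functions of monstrous moonshine are the normalized hauptmoduln of certain genus zero groups \cite{CN}. Rademacher \cite{Rad} showed that the first of them, the elliptic modular invariant, may be obtained by averaging its pole over the modular group. His expression can be written down for any discrete group $\Gamma<\PSL_2(\RR)$ in which the stabilizer of $\infty$ is the group $B(\ZZ)$ of integer translations. With $\ee(z)=\exp(\tpi z)$ it reads
\begin{gather}\label{eqn:classical}
 \ee(-z)+\lim_{K\to\infty}
 \sum_{\substack{\gamma\in\BG\\ 0<c\leq K,\ |d|\leq K^2}}
 \big(\ee(-\gamma z)-\ee(-\gamma\infty)\big),
\end{gather}
where $(c,d)$ is the lower row of a matrix of determinant one representing $\gamma$. The construction was carried over to other groups by Knopp \cite{Kno}, and to arbitrary negative weights by Niebur \cite{Nie2}.

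Duncan and Frenkel \cite{DF} proved that (\ref{eqn:classical}) converges whenever $\Gamma$ is commensurable with $\PSL_2(\ZZ)$. Removing the constant term gives their normalized Rademacher sum $\TS{-1}$, and their application to moonshine rests on the following criterion \cite[Theorems 6.1.1, 6.1.3]{DF}.
\begin{quote}
For $\Gamma$ commensurable with the modular group, invariance of $\TS{-1}$ is equivalent to the genus zero property, and implies that $\TS{-1}$ is the normalized hauptmodul.
\end{quote}
Later developments are surveyed in \cite{CD}. The widest class of groups that has been treated, to our knowledge, is that of Whalen \cite{Wha}, who gives convergence and basis theorems for vector-valued sums over groups of finite covolume. In weight zero, both \cite{DF} and \cite{Wha} continue the Selberg--Kloosterman zeta function beyond its abscissa of absolute convergence. This depends on a gap at the bottom of the spectrum of the Laplacian, and an infinitely generated group need not have one.

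In this article we settle both convergence and invariance in weight zero for all the groups for which (\ref{eqn:classical}) can be written down. Up to conjugation these are all the Fuchsian groups with a parabolic element.

\subsection{Convergence}

Let $D\subset\RR^2$ be a bounded convex neighborhood of the origin with $D=-D$. We sum over the cosets with $(c,d)\in D$, and we remove the constant term before passing to the limit (cf.\ \S\ref{sec:constr}). For every $\Gamma$ and every order $m\neq0$ the result converges as soon as the inradius of $D$ tends to infinity (cf.\ Theorem \ref{thm:conv}). The limit does not depend on the shapes of the sets $D$, and for $q=\ee(z)$ it is
\begin{gather}\label{eqn:fourier}
 \TS{m}(z)=q^m+\sum_{n>0}\fc_{\Gamma}(m,n)q^n,
\end{gather}
where the $\fc_{\Gamma}(m,n)$ are the usual Kloosterman--Bessel series. The convergence of these series is part of the assertion (cf.\ Theorem \ref{thm:coeff}). Thus $\TS{m}$ is the function of \cite{DF} when the latter is defined.

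The freedom in the choice of $D$ appears to be new even for groups of finite covolume. It contrasts with the behavior of the Eisenstein series of weight two, whose sum over convex sets was studied by Romik and Scherer \cite{RS} and does depend on the shape.

\subsection{Genera}

Let $\X$ be the Riemann surface obtained by adjoining the infinite cusp to $\Gamma\backslash\HH$. The genus zero criterion is false for general $\Gamma$, and it fails already for finitely generated subgroups of $\PSL_2(\ZZ)$ (cf.\ \S\ref{sec:genera}). To describe what replaces it, write $S(m,n;c)$ for the sum of $\ee((ma+nd)/c)$ over the double cosets of $B(\ZZ)$ in $\Gamma$ with lower left entry $c$. We show (cf.\ Theorem \ref{thm:ineq}) that every $\Gamma$ satisfies
\begin{gather}\label{eqn:ineq}
 1-2\pi\sum_{c>0}\frac{S(1,1;c)}{c}J_1\!\left(\frac{4\pi}{c}\right)
 \ \geq\
 \exp\left(-4\pi^2\sum_{c>0}\frac{S(0,0;c)}{c^2}\right),
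\end{gather}
where $J_1$ is the Bessel function, and the right hand side is zero if the series in it diverges. Our main result, Theorem \ref{thm:main}, is that the following conditions are equivalent.
\begin{enumerate}
\item The sum $\TS{-1}$ is $\Gamma$-invariant.
\item The sum $\TS{-1}$ is a hauptmodul for $\Gamma$.
\item The sums $\TS{m}$ are $\Gamma$-invariant for all $m\neq0$.
\item The surface $\X$ is a sphere or a disc with a closed set of logarithmic capacity zero removed.
\item Equality holds in (\ref{eqn:ineq}).
\end{enumerate}
If $\Gamma$ has finite covolume then the fourth condition is the genus zero property, and we recover the criterion of \cite{DF}. As an application beyond that case, we obtain a series for the universal covering map of $\CC\setminus E$, for any compact set $E$ of capacity zero with at least two points (cf.\ Corollary \ref{cor:cover}).

\subsection{Constants}

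The partial sums in (\ref{eqn:classical}) differ from the normalized ones by constants, which in \cite{DF} tend to half the Rademacher constant $\fc_{\Gamma}(-1,0)$. We prove that this constant need not exist, even when the five conditions above are satisfied (cf.\ Theorem \ref{thm:diverge}). So the convergence theorem would be false without the normalization.

\subsection{Methods}

We first construct an invariant harmonic function with the required pole, by Weyl's method of orthogonal projection. For groups of finite covolume it is, up to constants, a special value of Niebur's non-analytic Poincar\'e series \cite{Nie1}, and its relation to Rademacher sums was found in \cite[\S3.4]{DF}. We then observe that this function is the limit, modulo constants, of the averages of its principal part over large hyperbolic circles, and that these averages are smoothly truncated Poincar\'e series. The smooth truncation is exchanged for a sharp one by the thickening argument of Margulis, in the form used by Eskin and McMullen \cite{EM}. Neither step needs a rate of mixing, so no spectral gap is required.

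Some other debts should be recorded. Conditionally convergent series for the automorphic functions of certain Fuchsian groups go back to Myrberg \cite{Myr}. Lemma \ref{lem:inj} is a variant of the classical argument for parallel slit mappings. The inequality (\ref{eqn:ineq}) is obtained by identifying its two sides with those of the Suita conjecture, which was proved by B{\l}ocki \cite{Blo} for plane domains and by Guan and Zhou \cite{GZ} in general. That conjecture was studied by means of Fuchsian groups in \cite{PS}, and discs with sets of capacity zero removed are already the extremal surfaces in Suita's paper \cite{Sui} (see also \cite{DTZ}). Our proof that the first four conditions are equivalent is independent of these results.

\section{Conventions}

\subsection{Groups}

Set $G=\PSL_2(\RR)$, and write $z=x+\ii y$ for a point of the upper half plane $\HH$. Throughout, $\Gamma$ is a discrete subgroup of $G$ with {\em width one at infinity}, meaning that the stabilizer of $\infty$ in $\Gamma$ is $B(\ZZ)$. Nothing else is assumed of it.

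We represent $\gamma\in G$ by a matrix $\binom{a\;b}{c\;d}$ of determinant one, and call $v=v(\gamma)=(c,d)$ its {\em row}. It is defined up to sign, and it determines the coset $B(\ZZ)\gamma$. By Shimizu's lemma \cite{Shi} we have $|c|\geq1$ for $\gamma\in\Gamma\setminus B(\ZZ)$. Applying this to $\gamma'\gamma^{-1}$ we see that the rows of distinct cosets in $\BG$ satisfy
\begin{gather}\label{eqn:spacing}
 |cd'-c'd|\geq1.
\end{gather}
Also $|v|\geq 1$ for all $\gamma\in\Gamma$, and $\Im z\,\Im\gamma z\leq1$ for $\gamma\notin B(\ZZ)$. Hence $B(\ZZ)\backslash\{y>1\}$ embeds in the Riemann surface $\Y=\Gamma\backslash\HH$, and we may form $\X=\Y\cup\{\cp\}$, with $q=\ee(z)$ a local coordinate vanishing at $\cp$. We write $N$ for the neighborhood $|q|<e^{-4\pi}$ of $\cp$, which corresponds to $y>2$. A {\em hauptmodul} for $\Gamma$ is an invariant holomorphic function $q^{-1}+O(1)$ on $\HH$ that induces an injective map from $\X$ to the Riemann sphere $\hat\CC$.

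Let $\mc{S}$ be the set of double cosets of $B(\ZZ)$ in $\Gamma$ other than $B(\ZZ)$ itself. We represent them by matrices with $c>0$, and we set
\begin{gather}
 \sigma_{\Gamma}=\sum_{\gamma\in\mc{S}}c^{-2}\in[0,\infty].
\end{gather}

Define $n_x,a_K\in G$ by $n_xz=z+x$ and $a_Kz=z/K^2$. The Howe--Moore theorem \cite{HM} states that the matrix coefficients of a unitary representation of $G$ without invariant vectors vanish at infinity. Thus for $f,h\in L^2(\Gamma\backslash G)$ we have
\begin{gather}\label{eqn:mixing}
 \lim_{K\to\infty}\int_{\Gamma\backslash G}f(ga_K)h(g)\,\dd g
 =\frac{1}{\operatorname{vol}(\Gamma\backslash G)}\int f\int h,
\end{gather}
where the right hand side is read as zero if the volume is infinite.

\subsection{Regions}

A {\em region} is a bounded convex neighborhood $D$ of the origin in $\RR^2$ with $D=-D$. Its {\em inradius} $r(D)$ is the distance from the origin to its boundary.

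\begin{lem}\label{lem:count}
The number of cosets in $\BG$ with row in a region $D$ is at most $1+\operatorname{area}(D)$. For $s>0$, $M\geq1$ and $r(D)\geq1$ we have
\begin{gather}\label{eqn:count}
 \sum_{|v|\leq s}|v|^{-3/2}=O(s^{1/2}),\qquad
 \sum_{v\in D,\ |v|>Mr(D)}|v|^{-2}=O(M^{-1}),\qquad
 \sum_{\gamma\in\mc{S},\ c\leq s}c^{-1}=O(s),
\end{gather}
with absolute implied constants, the first two sums being taken over $\BG$.
\end{lem}
\begin{proof}
Suppose that $k\geq2$ cosets have their rows in $D$, and order the $2k$ vectors $\pm v$ by argument. Consecutive vectors span triangles in $D$ with a vertex at the origin. These have disjoint interiors, and area at least $1/2$ by (\ref{eqn:spacing}). So $k\leq\operatorname{area}(D)$.

For $s\geq1$ it follows that $O(s^2)$ cosets have $|v|\leq s$. Likewise $O(s^2)$ double cosets have $c\leq s$, since each has a representative with $0\leq d<c$. Finally, the supporting lines at a pair of opposite boundary points nearest the origin enclose $D$ in a strip of width $2r(D)$, so at most $1+4r(D)s$ cosets have $v\in D$ and $|v|\leq s$. The three estimates follow by dyadic summation.
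\end{proof}

\subsection{Potentials}\label{sec:potentials}

A set is {\em polar} if it has logarithmic capacity zero. Green's functions are taken to be positive, with singularity $-\log|q|$. We use the following classical facts (cf.\ \cite{AS,Car,Ran}).
\begin{itemize}
\item[(P1)] On a Riemann surface with no Green's function, compact or not, every harmonic function with finite Dirichlet integral is constant.
\item[(P2)] The Green's function $\mc{G}$ is the least positive superharmonic function with its singularity. Hence a function that is subharmonic on the whole surface and bounded above by a multiple of $\mc{G}$ is nowhere positive.
\item[(P3)] A domain in $\hat\CC$ has a Green's function if and only if its boundary, or equivalently its complement, is not polar. The Green's function then tends to zero at every boundary point outside a polar set.
\item[(P4)] A relatively closed polar subset of a domain does not disconnect it, and square integrable holomorphic functions extend across such a subset.
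\end{itemize}

A {\em test function} is a smooth $\Gamma$-invariant function on $\HH$ with compact support modulo $\Gamma$. Let $\mc{E}$ be the closure of the differentials of test functions in the Hilbert space of square integrable $1$-forms on $\X$. The norm on $1$-forms is conformally invariant, and logarithmic cut-offs at $\cp$ and at the elliptic points show that $\mc{E}$ is also the closure of $\dd C_c^{\infty}(\X)$. By the Poincar\'e inequality each element of $\mc{E}$ is $\dd w$ for a locally square integrable function $w$ on $\X$. By Stokes' theorem,
\begin{gather}\label{eqn:stokes}
 \int_{\X}\alpha\wedge\dd w=0
\end{gather}
whenever $\dd w\in\mc{E}$ and $\alpha$ is smooth, closed and square integrable on $\X$.

We write $\mc{H}$ for the space of square integrable holomorphic differentials on $\X$, with the inner product $(\omega,\omega')=\frac{\ii}{2}\int\omega\wedge\overline{\omega'}$. We set $\Delta=-y^2(\partial_x^2+\partial_y^2)$.

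\section{Rademacher sums}

In this section we define the normalized Rademacher sums of an arbitrary $\Gamma$, and determine their convergence, their variance and their Fourier coefficients.

\subsection{Construction}\label{sec:constr}

Let $m$ be a non-zero integer and let $D$ be a region with $r(D)>1$. We define finite sums
\begin{gather}
 R_D^{(m)}(z)=\ee(mz)+\sum_{\substack{\gamma\in\BG\\ v\in D,\ c\neq0}}
 \big(\ee(m\gamma z)-\ee(m\gamma\infty)\big),\qquad
 P_D^{(m)}(z)=\sum_{\substack{\gamma\in\BG\\ v\in D}}\frac{\ee(m\gamma z)}{(cz+d)^2},
\end{gather}
and we normalize the first by setting
\begin{gather}\label{eqn:TD}
 T_D^{(m)}(z)=R_D^{(m)}(z)-\int_0^1R_D^{(m)}(t+\ii)\,\dd t.
\end{gather}
The derivative of $T_D^{(m)}$ is $\tpi mP_D^{(m)}$.

We now construct a candidate for the limit. Fix a smooth function $\chi(y)$ with values in $[0,1]$ that is $0$ for $y\leq2$ and $1$ for $y\geq3$, and set
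\begin{gather}
 \psi_m(z)=\ee(mz)-\ee(m\bar z)=-2\ee(mx)\sinh(2\pi my),\qquad
 \Psi_m(z)=\sum_{\gamma\in\BG}(\chi\psi_m)(\gamma z).
\end{gather}
As a function on $\Y$, the sum $\Psi_m$ equals $\chi\psi_m$ on $N$ and vanishes elsewhere. Note that $\Psi_m=-\overline{\Psi_{-m}}$.

\begin{lem}\label{lem:harm}
For each $m\neq0$ there is a function $w_m$, smooth on $\X$ and with $\dd w_m\in\mc{E}$, such that $u_m=\Psi_m-w_m$ is harmonic on $\Y$. We may arrange that $u_m=-\overline{u_{-m}}$.
\end{lem}
\begin{proof}
It suffices to treat $m<0$, and then conjugate. Near $\cp$ we have $\Psi_m=q^{m}-\bar q^{\,|m|}$. So the form $\alpha=2\bar\partial\Psi_m$ extends to a smooth compactly supported form on $\X$, which is co-closed near $\cp$. Let $\dd w_m$ be the orthogonal projection of $\alpha$ to $\mc{E}$. Then $\alpha-\dd w_m$ is weakly co-closed on $\X$. The form $\dd\Psi_m-\alpha=\ii*\dd\Psi_m$ is co-closed on $\Y$, and therefore so is $\dd u_m$. By Weyl's lemma $u_m$ is harmonic on $\Y$, and $w_m$ is harmonic near $\cp$.
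\end{proof}

\subsection{Averages}

For $K>1$ let $A_K\phi(z)$ be the mean of $\phi$ over the hyperbolic circle in $\HH$ with center $z$ and radius $2\log K$. The operator $A_K$ commutes with $G$ and with $\Delta$, fixes harmonic functions, preserves test functions, and is continuous on $L^2_{\rm loc}(\HH)$. If we lift functions from $\Y$ to $\Gamma\backslash G$ then
\begin{gather}\label{eqn:matrix}
 \langle A_K\phi,\phi'\rangle=\int_{\Gamma\backslash G}\phi(ga_K)\overline{\phi'(g)}\,\dd g,
\end{gather}
so $A_K$ is a self-adjoint contraction of $L^2(\Y)$, taken with the hyperbolic measure.

\begin{lem}\label{lem:avg}
If $\dd w\in\mc{E}$ then $\dd A_Kw$ belongs to $\mc{E}$, and it tends weakly to zero as $K\to\infty$.
\end{lem}
\begin{proof}
Let $\phi$ be a test function, and for $n\geq0$ set
\begin{gather*}
 s_n=\|\dd A_K^n\phi\|^2=\langle A_K^{2n}\phi,\Delta\phi\rangle.
\end{gather*}
This sequence is bounded. For $n\geq1$ we have $s_n=\langle\dd A_K^{n-1}\phi,\dd A_K^{n+1}\phi\rangle$, so $s_n^2\leq s_{n-1}s_{n+1}$. If $s_1>s_0$ then the $s_n$ would grow at least geometrically. Therefore $\|\dd A_K\phi\|\leq\|\dd\phi\|$.

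If $\dd\phi_j\to\dd w$ for test functions $\phi_j$ then, after adding constants, $\phi_j\to w$ in $L^2_{\rm loc}(\HH)$. It follows that $\dd A_K\phi_j\to\dd A_Kw$, and that $\dd w\mapsto\dd A_Kw$ is a contraction of $\mc{E}$. It now suffices to show that $\langle\dd A_K\phi,\dd\phi'\rangle=\langle A_K\phi,\Delta\phi'\rangle$ tends to zero for test functions $\phi$ and $\phi'$. This follows from (\ref{eqn:mixing}) and (\ref{eqn:matrix}), because $\Delta\phi'$ has integral zero.
\end{proof}

The next lemma shows that $A_K(\chi\psi_m)$ is a smooth truncation of $\psi_m$ at height about $K^{-2}$.

\begin{lem}\label{lem:trunc}
There is a smooth function $h_K$ on $(0,\infty)$ such that
\begin{gather}\label{eqn:hK}
 \partial_zA_K(\chi\psi_m)=\tpi m\,\ee(mx)\big(e^{-2\pi my}-h_K(y)\big).
\end{gather}
It satisfies $h_K(y)=e^{-2\pi my}$ for $K^2y<2$. For each $y_0>0$ there is a constant $C$, independent of $K$, such that
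\begin{gather}\label{eqn:hKest}
 |h_K(y)|+|yh_K'(y)|\leq C(K^2y)^{-1/4}\quad\text{for }0<y\leq y_0.
\end{gather}
\end{lem}
\begin{proof}
Set $\theta=(1-\chi)\psi_m$. Since $A_K$ commutes with translations we have $A_K\theta=\ee(mx)f(y)$ for some $f$, and $A_K(\chi\psi_m)=\psi_m-A_K\theta$. This gives (\ref{eqn:hK}) with $h_K=\frac12f-\frac{1}{4\pi m}f'$. The circle defining $A_K$ at $z$ rises only to height $K^2y$, so $A_K(\chi\psi_m)$ vanishes for $K^2y<2$.

Both $\theta$ and $\Delta\theta$ are $O(y^{3/4})$ on all of $\HH$, and
\begin{gather*}
 A_Ky^{3/4}=\frac{y^{3/4}}{\pi}\int_0^{\pi}(K^2\sin^2t+K^{-2}\cos^2t)^{-3/4}\,\dd t
 =O(y^{3/4}K^{-1/2}).
\end{gather*}
As $\Delta A_K\theta=A_K\Delta\theta$, both $f$ and $y^2(f''-4\pi^2m^2f)$ are $O(y(K^2y)^{-1/4})$. For $y\leq2y_0$ the same bound then holds for $y^2f''$. By Taylor's formula on $[y,2y]$ it holds for $yf'$ when $y\leq y_0$. These bounds give (\ref{eqn:hKest}).
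\end{proof}

\subsection{Equidistribution}

All the cancellation we need is contained in the following statement.

\begin{prop}\label{prop:equi}
Let $m\neq0$, let $K_j\to\infty$, and let the points $z_j$ lie in a compact subset of $\HH$. Let $\Phi_j$ be uniformly bounded even functions on $\RR^2$, vanishing outside a fixed compact subset $Q$ of $\RR^2\setminus\{0\}$. Suppose that, on the complement of a closed null set $Z=-Z$, the $\Phi_j$ converge locally uniformly to a continuous function. Then
\begin{gather}\label{eqn:equi}
 \lim_{j\to\infty}\frac{1}{K_j^2}\sum_{\gamma\in\BG}\ee(m\Re\gamma z_j)\,\Phi_j(v/K_j)=0.
\end{gather}
\end{prop}
\begin{proof}
We first show that there is a constant $\kappa\geq0$ such that
\begin{gather}\label{eqn:equi0}
 \lim_{K\to\infty}\frac1{K^2}\sum_{\gamma\in\BG}\ee(k\Re\gamma\ii)\,\Phi(v/K)=\delta_{k,0}\,\kappa\int_{\RR^2}\Phi
\end{gather}
for every $k\in\ZZ$ and every even $\Phi\in C_c(\RR^2\setminus\{0\})$. The map $g\mapsto(\Re g\ii,\pm v(g))$ identifies $G$ with $\RR\times(\RR^2\setminus\{0\})/\pm1$, and Haar measure with a multiple of Lebesgue measure. Choose $\rho\in C_c(\RR)$ with integral one, and set
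\begin{gather*}
 F(g)=\rho(\Re g\ii)\Phi(v(g)),\qquad f(g)=\sum_{\gamma\in\Gamma}F(g^{-1}\gamma).
\end{gather*}
Then $f\in C_c(\Gamma\backslash G)$, and $\int f$ is a fixed multiple of $\int\Phi$. The element $a_K^{-1}n_{-x}\gamma$ has row $v/K$ and maps $\ii$ to $K^2(\gamma\ii-x)$. So unfolding gives
\begin{gather}\label{eqn:unfold}
 \int_0^1\ee(kx)f(n_xa_K)\,\dd x
 =\left(\int_{\RR}\rho(t)\ee(-kt/K^2)\,\dd t\right)
 \frac1{K^2}\sum_{\gamma\in\BG}\ee(k\Re\gamma\ii)\,\Phi(v/K),
\end{gather}
and the first factor on the right tends to $1$.

Let $B^-$ be the lower triangular subgroup of $G$. The products $n_xb$ with $b\in B^-$ fill an open subset of $G$, on which Haar measure is $\dd x\,\dd b$ for a right Haar measure $\dd b$. Let $\xi\in C_c(B^-)$ be non-negative with integral one. Conjugation $b\mapsto a_K^{-1}ba_K$ fixes the diagonal entries of $b$ and divides the lower left entry by $K^2$. Since $f$ is uniformly continuous, the left hand side of (\ref{eqn:unfold}) differs from
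\begin{gather}\label{eqn:thick}
 \int_0^1\int_{B^-}\ee(kx)\xi(b)f(n_xba_K)\,\dd b\,\dd x
\end{gather}
by as little as we please, uniformly in $K\geq1$, once the support of $\xi$ is close enough to the identity. Let $h$ be the sum of the left $\Gamma$-translates of the function $n_xb\mapsto1_{[0,1)}(x)\ee(kx)\xi(b)$. It is bounded and compactly supported on $\Gamma\backslash G$, its integral is $\delta_{k,0}$, and (\ref{eqn:thick}) equals $\int f(ga_K)h(g)\,\dd g$. So (\ref{eqn:equi0}) follows from (\ref{eqn:mixing}).

The sum in (\ref{eqn:equi}) has $O(K_j^2)$ non-zero terms, and in each of them $\gamma z_j-\gamma\ii=O(K_j^{-2})$. We may therefore assume $z_j=\ii$. Given $\varepsilon>0$ choose an even $\lambda\in C_c(\RR^2\setminus\{0\})$ with values in $[0,1]$, equal to $1$ near $Z\cap Q$, and with $\int\lambda<\varepsilon$. The functions $(1-\lambda)\Phi_j$ converge uniformly to a continuous function supported in $Q$, so their contribution to (\ref{eqn:equi}) tends to zero by the case $k=m$ of (\ref{eqn:equi0}). By the case $k=0$, the contribution of $\lambda\Phi_j$ is $O(\varepsilon)$ in the limit.
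\end{proof}

\subsection{Convergence}

We can now prove the first of our main results. For groups commensurable with the modular group and rectangular regions it corresponds to the weight zero case of \cite[Theorems 3.3.2, 3.4.4]{DF}.

\begin{thm}\label{thm:conv}
Let $\Gamma$ be any discrete subgroup of $\PSL_2(\RR)$ with width one at infinity, and let $m\neq0$. Then the limits
\begin{gather}
 \TS{m}=\lim_{r(D)\to\infty}T_D^{(m)},\qquad
 P_{\Gamma}^{(m)}=\lim_{r(D)\to\infty}P_D^{(m)},
\end{gather}
taken over all regions $D$, exist locally uniformly on $\HH$, and $\tpi mP_{\Gamma}^{(m)}=\partial_zu_m$. The function
\begin{gather}\label{eqn:completion}
 \TS{-m}-\overline{\TS{m}}
\end{gather}
differs from $u_{-m}$ by a constant, and is therefore $\Gamma$-invariant.
\end{thm}
\begin{proof}
Let $D_j$ be regions with $K_j=r(D_j)\to\infty$, and set
\begin{gather*}
 \delta_j=P_{D_j}^{(m)}-\frac{1}{\tpi m}\partial_zA_{K_j}\Psi_m.
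\end{gather*}
We claim that $\delta_j\to0$ locally uniformly. As the sequence $D_j$ is arbitrary, it is enough to take points $z_j$ converging in $\HH$ and show that $\delta_j(z_j)\to0$ along a subsequence.

The function $A_K\Psi_m$ is the locally finite sum of the translates of $A_K(\chi\psi_m)$ over $\BG$. Writing $\eta=\Im z_j/|cz_j+d|^2$, we obtain from (\ref{eqn:hK}) that
\begin{gather}\label{eqn:delta}
 \delta_j(z_j)=\sum_{\gamma\in\BG}\ee(m\Re\gamma z_j)\frac{W_j(v)}{(cz_j+d)^2},\qquad
 W_j(v)=\big(1_{D_j}(v)-1\big)e^{-2\pi m\eta}+h_{K_j}(\eta).
\end{gather}
Here $|cz_j+d|$ is comparable to $|v|$, uniformly in $j$. In particular $\eta$ is comparable to $|v|^{-2}$, and is bounded over the terms of the sum.

Let $\nu_j$ be the Minkowski functional of $K_j^{-1}D_j$. It is a norm with $\nu_j(v)\leq|v|$. By the Arzel\`a--Ascoli theorem and (\ref{eqn:hKest}) we may pass to a subsequence along which $\nu_j$ converges locally uniformly to a seminorm $\nu$, and the functions $t\mapsto h_{K_j}(t/K_j^2)$ converge locally uniformly on $(0,\infty)$. We now fix a large $M$, and divide (\ref{eqn:delta}) into three ranges.

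If $|v|<K_j/M$ then $v\in D_j$, so $W_j(v)=O((|v|/K_j)^{1/2})$ by (\ref{eqn:hKest}). By (\ref{eqn:count}) these terms contribute $O(M^{-1/2})$, uniformly in $j$.

If $|v|>MK_j$ then $K_j^2\eta<2$, so $W_j(v)=1_{D_j}(v)e^{-2\pi m\eta}$. By (\ref{eqn:count}) these terms contribute $O(M^{-1})$, uniformly in $j$.

The remaining terms form the expression in (\ref{eqn:equi}), where $\Phi_j(v)=(cz_j+d)^{-2}W_j(K_jv)$ for $M^{-1}\leq|v|\leq M$, and $\Phi_j(v)=0$ otherwise. By our choice of subsequence the hypotheses of Proposition \ref{prop:equi} hold, with $Z$ the union of the circles $|v|=M^{\pm1}$ and the set $\{\nu=1\}$. The latter set is null because it meets each ray from the origin at most once. So the contribution of these terms tends to zero. Letting $M\to\infty$ proves the claim.

Since $u_m$ is harmonic on $\HH$ we have $A_K\Psi_m=u_m+A_Kw_m$. By the claim and Lemma \ref{lem:avg}, the functions $\tpi mP_{D_j}^{(m)}$ tend to $\partial_zu_m$ weakly in $L^2$ of every compact subset of $\HH$. For holomorphic functions this implies locally uniform convergence. Integrating, and using (\ref{eqn:TD}), we find that $T_D^{(m)}$ converges to a primitive of $\partial_zu_m$. Finally $\partial_{\bar z}u_{-m}=-\overline{\partial_zu_m}$, so (\ref{eqn:completion}) has the same differential as $u_{-m}$.
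\end{proof}

\begin{rmk}
Suppose that $g^{-1}\Gamma g$ also has width one at infinity. If we sum over $B(\ZZ)\backslash g^{-1}\Gamma$ instead of $\BG$ we obtain the Rademacher sums attached to the cusp $g\infty$. Right multiplication by $g$ takes regions to regions, and changes inradii by a bounded factor. So these sums converge after normalization, to $T^{(m)}_{g^{-1}\Gamma g}(g^{-1}z)$ plus a constant. Thus nothing is lost by our restriction to the infinite cusp.
\end{rmk}

\subsection{Coefficients}

For $m\neq0$ and $n\geq0$ we set
\begin{gather}\label{eqn:cK}
 \fc_K(m,n)=\sum_{\gamma\in\mc{S},\ c\leq K}\ee\left(\frac{ma+nd}{c}\right)
 \sum_{k\geq0}\left(\frac{\tpi}{c}\right)^{2k+2}\frac{m^{k+1}}{(k+1)!}\frac{n^k}{k!},
\end{gather}
and we write $\fc_{\Gamma}(m,n)$ for the limit as $K\to\infty$, when it exists. These are the coefficients of \cite[\S1.2]{DF}. The left hand side of (\ref{eqn:ineq}) is $1+\fc_{\Gamma}(1,1)$.

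\begin{thm}\label{thm:coeff}
The limit $\fc_{\Gamma}(m,n)$ exists for all $m\neq0$ and $n>0$, and the expansion (\ref{eqn:fourier}) holds on $\HH$. For the rectangles $D=[-K,K]\times[-K^2,K^2]$ we have
\begin{gather}\label{eqn:RvsT}
 R_D^{(m)}(z)=\TS{m}(z)+\tfrac12\fc_K(m,0)+o(1)
\end{gather}
as $K\to\infty$, locally uniformly in $z$.
\end{thm}
\begin{proof}
Write $R_{K,L}$ for $R_D^{(m)}$ when $D=[-K,K]\times[-L,L]$. For $c>0$ we have
\begin{gather}\label{eqn:term}
 \ee(m\gamma z)-\ee(m\gamma\infty)
 =\ee\left(\frac{ma}{c}\right)\sum_{k\geq0}\frac{1}{(k+1)!}\left(\frac{-\tpi m}{c^2(z+d/c)}\right)^{k+1}.
\end{gather}
The cosets in a given double coset are obtained by replacing $d$ with $d+lc$ for $l\in\ZZ$. The Lipschitz formula
\begin{gather*}
 \sum_{l\in\ZZ}(z+l)^{-k-1}=(-\tpi)^{k+1}\left(\frac{\delta_{k,0}}{2}+\sum_{n>0}\frac{n^k}{k!}q^n\right),
\end{gather*}
in which the left hand side is summed symmetrically, shows that as $L\to\infty$ the function $R_{K,L}$ tends locally uniformly to
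\begin{gather*}
 R_{K,\infty}=q^m+\tfrac12\fc_K(m,0)+\sum_{n>0}\fc_K(m,n)q^n.
\end{gather*}
The rectangle has inradius $K$ for all $L\geq K$. So Theorem \ref{thm:conv} implies that $R_{K,\infty}-\frac12\fc_K(m,0)$ tends locally uniformly to $\TS{m}$. This proves the first sentence of the theorem.

For $z$ in a compact set and $|d|/c$ large, the expression (\ref{eqn:term}) is $-\tpi m\,\ee(ma/c)/(cd)+O(d^{-2})$. As $d$ runs over the terms with $|d|>L$ in a progression of difference $c\leq L$, the symmetric sum of $1/d$ is an alternating series and is $O(1/L)$, while the sum of $d^{-2}$ is $O(1/(cL))$. So each double coset contributes $O(1/(cK^2))$ to $R_{K,\infty}-R_{K,K^2}$. By (\ref{eqn:count}) the total is $O(1/K)$, and (\ref{eqn:RvsT}) follows.
\end{proof}

\section{Structural applications}

We now relate the Rademacher sums to the function theory of $\X$.

\subsection{Inner products}

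Petersson's coefficient formula holds in weight two for every $\Gamma$.

\begin{prop}\label{prop:pet}
Let $m>0$. Then $\dd\TS{m}$ belongs to $\mc{H}$. If $\omega\in\mc{H}$ has the expansion $\sum_{n>0}b_nq^{n-1}\dd q$ at $\cp$ then $(\omega,\dd\TS{m})=\pi b_m$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:conv} the conjugate of $\dd\TS{m}$ is $-\bar\partial u_{-m}=\bar\partial w_{-m}-\bar\partial\Psi_{-m}$, which is smooth and square integrable on $\X$. Using (\ref{eqn:stokes}), and then Stokes' theorem on $N$, we obtain
\begin{gather*}
 (\omega,\dd\TS{m})=-\frac{\ii}{2}\int_{\Y}\omega\wedge\dd\Psi_{-m}
 =-\frac{\ii}{2}\lim_{\varepsilon\to0}\oint_{|q|=\varepsilon}(q^{-m}-\bar q^{\,m})\,\omega=\pi b_m.\qedhere
\end{gather*}
\end{proof}

Set $\beta_{\Gamma}=1+\fc_{\Gamma}(1,1)$, so that $\TS{1}=\beta_{\Gamma}q+O(q^2)$. Proposition \ref{prop:pet} gives
\begin{gather}\label{eqn:bergman}
 (\dd\TS{1},\dd\TS{1})=\pi\beta_{\Gamma},\qquad
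 \sup\left\{|b_1|^2 : \omega\in\mc{H},\ (\omega,\omega)\leq1\right\}=\beta_{\Gamma}/\pi.
\end{gather}
The supremum is, by definition, the {\em Bergman kernel} of $\X$ at $\cp$ in the coordinate $q$.

\subsection{Integrals}

Let $I(\Gamma)$ be the space of holomorphic functions $f$ on $\HH$ that are meromorphic functions of $q$ at $q=0$, and have the following two properties: $f-\bar g$ is $\Gamma$-invariant for some $g$ with $\dd g\in\mc{H}$, and $\dd f$ is square integrable on $\X\setminus N$. For the groups of \cite{DF} these are the automorphic integrals of weight zero with no pole away from $\cp$. The corresponding case of the basis theorem \cite[Theorem 4.5.3]{DF} has the following exact range of validity.

\begin{prop}
The function $1$ and the sums $\TS{-m}$ for $m>0$ form a basis of $I(\Gamma)$ if and only if every harmonic function on $\X$ with finite Dirichlet integral is constant.
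\end{prop}
\begin{proof}
These functions lie in $I(\Gamma)$ by Theorem \ref{thm:conv} and Proposition \ref{prop:pet}. By (\ref{eqn:fourier}) they are independent, and they span just when every $f\in I(\Gamma)$ without a pole is constant. For such an $f$ the function $f-\bar g$ is harmonic on $\X$ with finite Dirichlet integral, and if it is constant then so is $f$. Conversely, a non-constant real harmonic function on $\X$ with finite Dirichlet integral lifts to $f+\bar f$, for some non-constant $f\in I(\Gamma)$ without a pole.
\end{proof}

\subsection{Capacities}

The next lemma is the version at a cusp of the classical formula of Poincar\'e and Myrberg for the Green's function.

\begin{lem}\label{lem:green}
The surface $\X$ has a Green's function if and only if $\sigma_{\Gamma}<\infty$. In this case $\fc_{\Gamma}(-1,0)$ exists, and the Green's function with pole at $\cp$ is
\begin{gather}\label{eqn:green}
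 \mc{G}=2\pi\sum_{\gamma\in\BG}\Im\gamma z
 =-\log|q|+2\pi^2\sigma_{\Gamma}+\Re\big(\fc_{\Gamma}(-1,0)q\big)+O(|q|^2).
\end{gather}
\end{lem}
\begin{proof}
Write $\mc{G}_0$ for the series in (\ref{eqn:green}). Summing over each double coset we find
\begin{gather*}
 \mc{G}_0=-\log|q|+2\pi^2\sum_{\gamma\in\mc{S}}\frac1{c^2}\,\Re\frac{1+\ee(d/c)q}{1-\ee(d/c)q}.
\end{gather*}
So $\mc{G}_0$ converges just when $\sigma_{\Gamma}<\infty$. It then has the stated expansion, because $\fc_{\Gamma}(-1,0)=4\pi^2\sum_{\mc{S}}\ee(-a/c)c^{-2}$, and inversion permutes $\mc{S}$ and exchanges $-a$ with $d$. In this case $\mc{G}_0$ is positive and superharmonic on $\X$, so $\mc{G}$ exists and $\mc{G}\leq\mc{G}_0$.

Suppose conversely that $\mc{G}$ exists. Its lift to $\HH$ is positive and harmonic, and $\mc{G}(\ii y)/y\to2\pi$ as $y\to\infty$. By the Herglotz representation $\mc{G}\geq2\pi y$, and by invariance $\mc{G}\geq2\pi\Im\gamma z$ for all $\gamma\in\Gamma$. The functions $\Im\gamma z$ for $\gamma\in\BG$ are multiples of the Poisson kernels at the distinct points $\gamma^{-1}\infty$, so they are accounted for by distinct atoms of the Herglotz measure. Hence $\mc{G}\geq\mc{G}_0$.
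\end{proof}

Suppose that $\X$ has a Green's function, and write it as $-\log|q|-\log\varrho+o(1)$ near $\cp$. The theorem of Guan and Zhou \cite[\S3.1]{GZ}, formerly the Suita conjecture, states that $\pi$ times the Bergman kernel at $\cp$ is at least $\varrho^2$. It states also that equality holds if and only if the surface is conformally a disc less a relatively closed polar set, possibly empty.

\begin{thm}\label{thm:ineq}
For every $\Gamma$ we have $\beta_{\Gamma}\geq\exp(-4\pi^2\sigma_{\Gamma})$. That is, (\ref{eqn:ineq}) holds.
\end{thm}
\begin{proof}
If $\sigma_{\Gamma}=\infty$ this follows from the first identity in (\ref{eqn:bergman}). Otherwise $\varrho=\exp(-2\pi^2\sigma_{\Gamma})$ by Lemma \ref{lem:green}, and we apply the theorem just quoted to the second identity in (\ref{eqn:bergman}).
\end{proof}

\section{Hauptmoduln}

In this section we determine the groups whose Rademacher sums are invariant, and we show that among them are groups with no Rademacher constant.

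\subsection{Genera}\label{sec:genera}

For a compact surface, a function with a single simple pole is injective because it has degree one. The following lemma takes the place of that argument.

\begin{lem}\label{lem:inj}
Suppose that $\TS{-1}$ is $\Gamma$-invariant. Then so is $\TS{1}$, and for $|\tau|=1$ the function $F=\tau\TS{-1}+\bar\tau\TS{1}$ defines an injective map $\X\to\hat\CC$.
\end{lem}
\begin{proof}
The first assertion follows from the invariance of (\ref{eqn:completion}). So $F$ is meromorphic on $\X$, and its only pole is a simple one at $\cp$. Up to a constant we have $\Im F=\Im(\tau u_{-1})$. After cutting off $\Psi_{-1}$ near $\cp$ we see that, outside any given neighborhood of $\cp$, the form $\dd\Im F$ agrees with an element of $\mc{E}$. In particular $\dd F$ is square integrable there.

Let $n(\zeta)$ be the number of preimages under $F$ of $\zeta=\xi+\ii\eta\in\CC$. A small neighborhood of $\cp$ is mapped bijectively onto a neighborhood of $\infty$, and the image of the rest of $\X$ has finite area, counted with multiplicity. Therefore $n-1\in L^1(\CC)$. For $\phi\in C_c^{\infty}(\CC)$ the closed form $\dd(\phi\circ F)$ vanishes near $\cp$ and is square integrable. So by (\ref{eqn:stokes}) and a change of variables,
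\begin{gather*}
 0=\int_{\X}\dd(\phi\circ F)\wedge\dd\Im F=\int_{\CC}n\,\frac{\partial\phi}{\partial\xi}\,\dd\xi\,\dd\eta.
\end{gather*}
Thus $n-1$ is an integrable function that is independent of $\xi$, and so it vanishes almost everywhere. If two points had the same image then, $F$ being open, we would have $n\geq2$ on an open set.
\end{proof}

We are ready to prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any discrete subgroup of $\PSL_2(\RR)$ with width one at infinity. Then the following conditions are equivalent.
\begin{enumerate}
\item $\TS{-1}$ is $\Gamma$-invariant.
\item $\TS{-1}$ is a hauptmodul for $\Gamma$.
\item $\TS{m}$ is $\Gamma$-invariant for every $m\neq0$.
\item $\X$ is conformally equivalent to the complement of a relatively closed polar set, possibly empty, in the sphere or in a disc.
\item $1+\fc_{\Gamma}(1,1)=\exp(-4\pi^2\sigma_{\Gamma})$.
\end{enumerate}
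Suppose that they hold. If $\sigma_{\Gamma}=\infty$ then we are in the case of the sphere, and $\TS{1}=0$. If $\sigma_{\Gamma}<\infty$ then we are in the case of the disc, and
\begin{gather}\label{eqn:product}
 \big(\TS{-1}+\fc_{\Gamma}(-1,0)\big)\,\TS{1}=\exp(-4\pi^2\sigma_{\Gamma}).
\end{gather}
\end{thm}
\begin{proof}
We begin by showing that condition 1 implies conditions 2, 4 and 5, together with the final assertions. Assume condition 1 and set $g=\TS{1}$. This is a holomorphic function on $\X$ that vanishes at $\cp$, and it has finite Dirichlet integral by Proposition \ref{prop:pet}.

Suppose that $\sigma_{\Gamma}=\infty$. Then $\X$ has no Green's function by Lemma \ref{lem:green}, so $g=0$ by (P1), and $\beta_{\Gamma}=0$. Lemma \ref{lem:inj} shows that $\TS{-1}$ is injective on $\X$, and the complement of its image is polar by (P3).

Suppose now that $\sigma_{\Gamma}<\infty$. Since $\psi_{-1}=O(y)$ for $y\leq2$, Lemma \ref{lem:green} shows that the series of harmonic functions
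\begin{gather*}
 U(z)=\sum_{\gamma\in\BG}\psi_{-1}(\gamma z)
\end{gather*}
converges absolutely and locally uniformly, and that $U=O(\mc{G})$ on $\X\setminus N$. Differentiating term by term we find that $U=f-\bar g$, where $f=\TS{-1}+C_0$ for some constant $C_0$. By Lemma \ref{lem:inj}, with $\tau=1$ and $\tau=\ii$, both $f+g$ and $f-g$ are injective. Each maps $N$ onto a neighborhood of $\infty$, and so is bounded on $\X\setminus N$. Hence $f$ and $g$ are bounded there.

The product $fg$ is holomorphic on $\X$, and takes the value $\beta_{\Gamma}$ at $\cp$. We have $\Im(fg)=\Im(Ug)$, so $\Im(fg)=O(\mc{G})$ outside $N$. The same holds on $N$, where $fg$ is bounded and $\mc{G}\geq4\pi$. Applying (P2) to $\pm\Im(fg)$ we conclude that $fg$ is real, and hence that $fg=\beta_{\Gamma}$ identically. The injective function $f+g$ is now a rational function of $f$, so $f$ is injective. This is condition 2.

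From $fg=\beta_{\Gamma}$ we also obtain
\begin{gather}\label{eqn:moduli}
 |f|^2-\beta_{\Gamma}=U\bar f,\qquad |g|^2-\beta_{\Gamma}=-Ug,
\end{gather}
and both expressions are $O(\mc{G})$ outside $N$. Let $\Omega=f(\X)$. By (P3) and the first identity in (\ref{eqn:moduli}), all of $\partial\Omega$ but a polar set lies on $\{|\zeta|^2=\beta_{\Gamma}\}$. As $\partial\Omega$ is not polar we must have $\beta_{\Gamma}>0$. By (P2) and the second identity we have $|g|^2\leq\beta_{\Gamma}$, and the inequality is strict by the maximum principle. So $\Omega$ is contained in the disc $\Omega_0=\{\zeta\in\hat\CC:|\zeta|^2>\beta_{\Gamma}\}$, and $\Omega_0\cap\partial\Omega$ is polar. The set $\Omega_0\setminus\partial\Omega$ is connected by (P4), and $\Omega$ is open and closed in it, so the two coincide. This is condition 4. It follows that
\begin{gather*}
 \mc{G}=\log|f|-\tfrac12\log\beta_{\Gamma}=-\log|q|-\tfrac12\log\beta_{\Gamma}+\Re(C_0q)+O(|q|^2).
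\end{gather*}
Comparison with (\ref{eqn:green}) gives condition 5 and $C_0=\fc_{\Gamma}(-1,0)$, and hence (\ref{eqn:product}).

Next assume condition 4, and let $m>0$. By Proposition \ref{prop:pet} and (P4) the differential $\dd\TS{m}$ extends holomorphically to the sphere or the disc, and so it is exact on $\X$. Thus $\TS{m}$ is invariant, and by (\ref{eqn:completion}) so is $\TS{-m}$. This is condition 3. Each of conditions 2 and 3 plainly implies condition 1, so the first four conditions are equivalent.

Finally assume condition 5. If $\sigma_{\Gamma}=\infty$ then $\dd\TS{1}=0$ by (\ref{eqn:bergman}), and condition 1 follows from the invariance of (\ref{eqn:completion}). If $\sigma_{\Gamma}<\infty$ then condition 4 follows from the case of equality in the theorem of Guan and Zhou.
\end{proof}

When $\Gamma$ is finitely generated, $\Y$ is a compact surface with finitely many points and finitely many disjoint closed discs removed. The discs correspond to the {\em funnels} of $\Gamma$, and there are none just when $\Gamma$ has finite covolume.

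\begin{cor}\label{cor:fg}
If $\Gamma$ is finitely generated then $\TS{-1}$ is $\Gamma$-invariant if and only if $\Gamma$ has genus zero and at most one funnel.
\end{cor}
\begin{proof}
These conditions imply condition 4, and condition 4 implies genus zero. Suppose that $\X\subset\hat\CC$ has two funnels, and choose $\zeta_1,\zeta_2\in\CC$ interior to the corresponding discs. Then $\dd\log((\zeta-\zeta_1)/(\zeta-\zeta_2))$ belongs to $\mc{H}$ and is not exact. By (P4) this is incompatible with condition 4.
\end{proof}

For example, the Hecke group generated by $z\mapsto z+1$ and $z\mapsto-1/(\lambda^2z)$ has genus zero and one funnel when $\lambda>2$. Its Rademacher sum is therefore a hauptmodul, and satisfies (\ref{eqn:product}). In the other direction, $\Gamma_0(12)\backslash\HH$ is a sphere with six cusps and no elliptic points. It contains a pair of pants bounded by the infinite cusp and two simple closed geodesics, which enclose two and three of the other cusps. The fundamental group of this pair of pants is a subgroup of $\PSL_2(\ZZ)$ of genus zero with two funnels, so its Rademacher sum is not invariant.

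Now let $E\subset\CC$ be a compact set with at least two points and connected complement. There is a unique universal covering $\pi_E:\HH\to\CC\setminus E$ whose deck group $\Gamma_E$ has width one at infinity, and which has the form
\begin{gather}\label{eqn:cover}
 \pi_E(z)=\lambda_Eq^{-1}+\mu_E+O(q),\qquad\lambda_E>0.
\end{gather}
It identifies ${\sf X}_{\Gamma_E}$ with $\hat\CC\setminus E$.

\begin{cor}\label{cor:cover}
If $E$ is polar then $\pi_E=\lambda_ET_{\Gamma_E}^{(-1)}+\mu_E$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} the Rademacher sum is an injective function on $\hat\CC\setminus E$ that fixes $\infty$. It is bounded near $E$, so by (P4) it extends to an entire function with a simple pole at $\infty$. Such a function is affine, and we compare (\ref{eqn:fourier}) with (\ref{eqn:cover}).
\end{proof}

If $E$ is infinite and polar then $\Gamma_E$ is infinitely generated and $\sigma_{\Gamma_E}=\infty$. So these groups are accessible neither by absolute convergence nor by the spectral theory of lattices.

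\subsection{Constants}

According to (\ref{eqn:RvsT}), the classical sum (\ref{eqn:classical}) converges at one point, or at all points, exactly when $\fc_{\Gamma}(-1,0)$ exists. To show that this can fail we let the set $E$ vary. Let $\mc{K}$ be the space of compact sets $E$ with $\{\pm1\}\subset E\subset[-1,1]$. It is complete for the Hausdorff metric, and the finite sets are dense in it. For $E\in\mc{K}$ we form the Ces\`aro mean of the partial sums (\ref{eqn:cK}) attached to $\Gamma_E$,
\begin{gather}
 C_K(E)=\frac1K\int_0^K\fc_t(-1,0)\,\dd t
 =4\pi^2\sum_{\gamma\in\mc{S}}\frac{\ee(-a/c)}{c^2}\left(1-\frac cK\right)_+.
\end{gather}

\begin{lem}\label{lem:cont}
The quantities $\lambda_E$, $\mu_E$ and $C_K(E)$ are continuous functions of $E\in\mc{K}$.
\end{lem}
\begin{proof}
Let $E_j\to E$. Let $\varpi_j$ and $\varpi$ be the universal coverings of $\CC\setminus E_j$ and $\CC\setminus E$ by $\HH$ that map $\ii$ to $2$ with positive derivative, and let $\Lambda_j$ and $\Lambda$ be their deck groups. The domains converge in the sense of Carath\'eodory. Hejhal's theorem \cite[Theorem 1]{Hej} states that the normalized coverings then converge locally uniformly, provided that the limit domain is hyperbolic. So $\varpi_j\to\varpi$.

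It follows that any limit of elements of the $\Lambda_j$ along a subsequence lies in $\Lambda$. Conversely, given $\gamma\in\Lambda$, Hurwitz's theorem provides $\gamma_j\in\Lambda_j$ with $\gamma_j\ii\to\gamma\ii$. Then $\gamma_j'(\ii)=\varpi_j'(\ii)/\varpi_j'(\gamma_j\ii)$ tends to $\gamma'(\ii)$, so $\gamma_j\to\gamma$. The $\varpi_j$ are eventually injective on a fixed neighborhood of $\ii$, so the $\Lambda_j$ eventually meet a fixed neighborhood of the identity trivially. These three facts imply
\begin{gather}\label{eqn:chabauty}
 \sum_{\gamma\in\Lambda_j}F(\gamma)\to\sum_{\gamma\in\Lambda}F(\gamma)\quad\text{for all }F\in C_c(G).
\end{gather}

The lifts from $\ii$ of the clockwise loop $|\zeta|=2$ converge, and so do the parabolic deck transformations they determine. Hence there is a convergent sequence $g_j\in G$ conjugating these transformations to $z\mapsto z+1$. Each $\varpi_j\circ g_j$ has a simple pole in $q$, as does the limit, and the Fourier coefficients converge. After adjusting the $g_j$ by a convergent sequence of translations we have $\varpi_j\circ g_j=\pi_{E_j}\to\pi_E$. So $\lambda_E$ and $\mu_E$ are continuous, and (\ref{eqn:chabauty}) holds for $\Gamma_{E_j}$ and $\Gamma_E$.

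It remains to write $C_K(E)$ in the form appearing in (\ref{eqn:chabauty}). The integer translates of $\rho(t)=(1-|t|)_+$ sum to $1$. So we may take
\begin{gather*}
 F(\gamma)=4\pi^2\,\frac{\ee(-a/c)}{c^2}\left(1-\frac{|c|}{K}\right)_+\rho(a/c)\,\rho(d/c)\,\chi(3|c|),
\end{gather*}
where the last factor vanishes near $c=0$ and is $1$ for $|c|\geq1$.
\end{proof}

\begin{thm}\label{thm:diverge}
For all $E$ in a dense $G_{\delta}$ subset of $\mc{K}$, the normalized Rademacher sum of $\Gamma_E$ is a hauptmodul, but the limit (\ref{eqn:classical}) exists for no $z\in\HH$.
\end{thm}
\begin{proof}
Set $M_K(E)=\mu_E-\lambda_EC_K(E)$. Suppose first that $E$ is the union of a finite set and a non-degenerate interval with midpoint $\zeta_0$. The Green's function of $\hat\CC\setminus E$ with pole at $\infty$ is that of the complement of the interval, and so is $\log|\zeta-\zeta_0|+O(|\zeta|^{-2})$ plus a constant. Substituting (\ref{eqn:cover}) and comparing with (\ref{eqn:green}) we get $\fc_{\Gamma_E}(-1,0)=(\mu_E-\zeta_0)/\lambda_E$. That is, $M_K(E)\to\zeta_0$ as $K\to\infty$.

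For each positive integer $j$ and each choice of sign, consider
\begin{gather*}
 \mc{U}_j^{\pm}=\left\{E\in\mc{K} : \pm\Re M_K(E)>1/2\text{ for some }K>j\right\}.
\end{gather*}
This set is open by Lemma \ref{lem:cont}. It is dense, since by the previous paragraph it contains the union of any finite member of $\mc{K}$ with any sufficiently short interval ending at $\pm1$. The set of $E$ with capacity less than $1/j$ is also open and dense, because capacity is upper semicontinuous and vanishes on finite sets. By Baire's theorem the intersection of all these sets is a dense $G_{\delta}$.

Any $E$ in the intersection is polar, so the normalized Rademacher sum of $\Gamma_E$ is a hauptmodul by Theorem \ref{thm:main}. On the other hand $M_K(E)$ has no limit as $K\to\infty$. So $C_K(E)$ has none, and neither has $\fc_K(-1,0)$. By (\ref{eqn:RvsT}) the limit (\ref{eqn:classical}) fails to exist at every point.
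\end{proof}

\end{document}
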